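\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}

\title[The overconvergent de Rham--Witt complex in families]{The overconvergent de Rham--Witt complex in families and over Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{deff}[equation]{Definition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem*{thrm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Wd}{W^{\dagger}}
\newcommand{\Bd}{B^{\dagger}}
\newcommand{\Dd}{D^{\dagger}}
\newcommand{\RG}{R\Gamma}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\GM}{\nabla^{\mathrm{GM}}}

\begin{document}

\begin{abstract}
We construct an overconvergent de Rham--Witt complex for smooth schemes over a base with a finite $p$-basis. It carries a Frobenius and a Gauss--Manin connection. It computes both Berthelot's relative rigid cohomology and the rigid cohomology of Lazda and P\'al over a Laurent series field, with coefficients in any locally free overconvergent isocrystal. In both settings, we then identify overconvergent $F$-isocrystals with de Rham--Witt connections having a Frobenius structure.
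\end{abstract}

\maketitle

\section*{Introduction}

Rigid cohomology is defined through compactifications and embeddings into formal schemes, and only afterwards shown not to depend on them. For a smooth variety over a perfect field $k$ of characteristic $p$, these choices can be avoided. Davis, Langer and Zink found a subcomplex of the de Rham--Witt complex of \cite{Il} which computes rigid cohomology in the quasi-projective case \cite{DLZ}. Lawless removed that assumption \cite{La}, and Ertl studied coefficients \cite{Er}. Mu\~noz--Bertrand described the local structure of this complex \cite{MB}, and used it to interpret overconvergent $F$-isocrystals as de Rham--Witt connections \cite{MB2}.

All of these comparison theorems are over a perfect field. But much of the arithmetic content of $p$-adic cohomology lies in the way it varies in a family, and in the way it degenerates. For families, one has Berthelot's relative rigid cohomology \cite{Be,LS}. For degenerations, Lazda and P\'al attached to a variety over $k(\!(t)\!)$ cohomology groups over the bounded Robba ring $\mathcal{E}^{\dagger}$ \cite{LP,LP1,LP3}. They are the counterpart of the Galois representations given by $\ell$-adic cohomology.

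The problem of computing the cohomology of Lazda and P\'al with a de Rham--Witt complex is raised in the introduction of \cite{MB}, where it is observed that a new notion of overconvergence is required. There is a second difficulty, which is already visible for the point $\operatorname{Spec}k(\!(t)\!)$. Its relative de Rham--Witt complex in the sense of \cite{LZ} is the ring $W(k(\!(t)\!))$, which has infinite rank over a Cohen ring. Its absolute de Rham--Witt complex has cohomology in degree one. Neither of them looks like $\mathcal{E}^{\dagger}$.

In this article we solve this problem for smooth varieties, and the same problem for smooth families. Let $\Lambda$ be a $p$-adic lift of a ring $S$ with a finite $p$-basis $t_{1},\ldots,t_{r}$, such as $\Lambda=W(k)[\![t]\!]$. We call an absolute de Rham--Witt form overconvergent when its truncation of length $m$ has poles of order $O(m)$, the poles being measured relative to $S$. We then adjoin divided power variables $\tau_{i}$ with $d\tau_{i}=d[t_{i}]$, subject to the same growth condition, and we let $t_{i}$ act as $[t_{i}]-\tau_{i}$. This yields two complexes of Zariski sheaves, an absolute one and a relative one:
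\begin{equation*}
\Wd\Omega_{X}\subset\Wd\Omega_{X/\Lambda}\text{.}
\end{equation*}

The first section contains these definitions. In the second section we bound the Lazard morphism, and in the third we deduce the local structure of both complexes. The fourth section is devoted to a Poincar\'e lemma. The fifth one contains the main result, which gathers proposition \ref{operators} and theorems \ref{main} and \ref{crystalline}. The two cases it refers to are described in the notations below.

\begin{thrm*}
Let $X$ be a smooth separated $S$-scheme of finite type. Then $\Wd\Omega_{X/\Lambda}$ is a sheaf of differential graded $\Lambda$-algebras, functorial in $X$, with a Frobenius and a connection in the directions $t_{i}$. Its reduction modulo $p^{m}$ computes the crystalline cohomology of $X$ over $\Lambda/p^{m}$.

In the geometric case and in the Laurent case, for every locally free overconvergent isocrystal $E$ on $X/\Lambda$ there is a canonical isomorphism:
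\begin{equation*}
\RG_{\rig}(X/\Lambda,E)\cong\RG\bigl(X,E\otimes\Wd\Omega_{X/\Lambda}\bigr)\text{.}
\end{equation*}
It respects Frobenius and the Gauss--Manin connection whenever they are defined. In particular, for every smooth variety $X$ over $k(\!(t)\!)$ we have:
\begin{equation*}
H^{i}_{\rig}(X/\mathcal{E}^{\dagger})\cong H^{i}\bigl(X,\Wd\Omega_{X/W(k)[\![t]\!]}\bigr)\otimes\Q\text{.}
\end{equation*}
\end{thrm*}

No Frobenius structure on $E$ is needed, and $X$ need not be proper or quasi-projective. In the last section we turn to the coefficients themselves, and prove the following as theorem \ref{equivalence}.

\begin{thrm*}
In the geometric case and in the Laurent case, absolute overconvergent isocrystals on $X$ embed fully faithfully into integrable connections for $\Wd\Omega_{X}\otimes\Q$. This embedding induces an equivalence between the categories of objects with a Frobenius structure.
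\end{thrm*}

For $\Lambda=W(k)$, one is in the setting of the works quoted in the first paragraph. We do not use their comparison theorems. Our results do not cover singular schemes, and they say nothing new on finiteness. For the latter, see \cite{EV,Li}. The integral groups are not finitely generated in general, even over a perfect field \cite{ES}.

Several of our tools have a history. Killing a differential of the base with a divided power variable is the device of Kim and Hain for Hyodo--Kato cohomology \cite{KH}, and the crystalline Gauss--Manin connection was expressed with Witt differentials in \cite{LZ2}. Our local structure theorem plays the role of the main theorem of \cite{MB}. Its proof combines Deligne's integral forms with a decompletion argument in the manner of \cite{CC}. Mapping tubes to overconvergent Witt vectors is an idea of \cite{DLZ}. The change of basis in the last section goes back to Bloch \cite{Bl}, and was made overconvergent over a perfect field in \cite{MB2}.

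\section*{Notations}

Throughout, $p$ is a prime number and $k$ is a perfect field of characteristic $p$. A subscript $\Q$ means that $p$ is inverted. All differential graded algebras, or dgas, are alternating.

We fix a Noetherian $p$-adically complete ring $\Lambda$ and a tuple $t=(t_{1},\ldots,t_{r})$ in $\Lambda$. We assume that $\Z_{p}[t]\to\Lambda$ is flat, and that $\Fp[t]\to S\coloneqq\Lambda/p$ is relatively perfect. The ring $S$ is then regular by Kunz's theorem. The letter $X$ denotes a smooth separated $S$-scheme of finite type. Rigid cohomology will be considered in two cases:
\begin{itemize}
\item the \textbf{geometric case}, where $\Lambda$ is the $p$-adic completion of an \'etale algebra over $W(k)[t]$;
\item the \textbf{Laurent case}, where $\Lambda=W(k)[\![t]\!]$, $r=1$, and $X$ lies over $k(\!(t)\!)$.
\end{itemize}

Let $R$ be a flat $\Z_{p}[x_{1},\ldots,x_{n}]$-algebra such that $R/p$ is relatively perfect over $\Fp[x]$. Then $R/p^{m}$ is formally \'etale over $(\Z/p^{m})[x]$ for all $m$; see \cite[\S1]{dJ}. Hence the completion $\widehat{R}$ has a unique Frobenius lift $\varphi$ with $\varphi(x_{j})=x_{j}^{p}$. It has commuting derivations $\partial_{j}=\partial/\partial x_{j}$, which satisfy $\partial^{\nu}\widehat{R}\subset\nu!\,\widehat{R}$ for all $\nu\in\N^{n}$. There is also a unique ring morphism lifting the projection to $R/p$, the \textbf{Lazard morphism}:
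\begin{equation*}
s\colon\widehat{R}\to W(R/p)\text{,}\qquad s(x_{j})=[x_{j}]\text{,}
\end{equation*}
and $F\circ s=s\circ\varphi$. This applies in particular to $\Lambda$.

For a finite tuple of variables $y$, the weak completion $\Lambda[y]^{\dagger}$ of \cite{MW} is the ring of series $\sum_{j}p^{j}P_{j}$ with $P_{j}\in\Lambda[y]$ of degree $O(j+1)$. A $p$-adically separated $\Lambda$-algebra $T$ is \textbf{weakly complete} if every morphism of $\Lambda$-algebras $\Lambda[y]\to T$ extends to $\Lambda[y]^{\dagger}$. The extension is unique.

The letter $C$ denotes constants, which may change from one line to the next.

\section{The overconvergent de Rham--Witt complex over a base}

In this section, $A$ is an $S$-algebra of finite type. We choose a finite tuple of generators. The \textbf{degree} $\deg f$ of $f\in A$ is the least total degree of a polynomial with coefficients in $S$ representing $f$, with $\deg0=-\infty$. For $S=k[\![t]\!]$ and $A=S[t^{-1}]$, this is the order of the pole.

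Let $W_{m}\Omega_{A}$ be the absolute de Rham--Witt complex of \cite{Il}. We adjoin divided power variables $\tau=(\tau_{1},\ldots,\tau_{r})$ of degree zero:
\begin{equation*}
W_{m}\Omega_{A/\Lambda}\coloneqq\bigoplus_{\nu\in\N^{r}}W_{m}\Omega_{A}\,\tau^{[\nu]}\text{,}\qquad d\tau_{i}^{[\mu]}=\tau_{i}^{[\mu-1]}d[t_{i}]\text{.}
\end{equation*}
We denote by $W\Omega_{A/\Lambda}$ the inverse limit of these dgas. It should not be confused with the relative complex of \cite{LZ}. The kernel of $W_{m}\Omega^{0}_{A/\Lambda}\to A$ has divided powers, extending those of the image of $V$ and those of the $\tau_{i}$.

\begin{deff}\label{definition}
A \textbf{symbol} of size at most $\rho$ is an element:
\begin{equation*}
V^{j_{0}}[f_{0}]\,dV^{j_{1}}[f_{1}]\cdots dV^{j_{q}}[f_{q}]\,\tau^{[\nu]}\text{,}\qquad\text{with }|\nu|+\sum_{i=0}^{q}p^{-j_{i}}\deg f_{i}\leqslant\rho\text{.}
\end{equation*}
Let $P_{\rho,m}\subset W_{m}\Omega_{A/\Lambda}$ be the subgroup generated by these symbols. An element of $W\Omega_{A/\Lambda}$ is \textbf{overconvergent} if there is $C$ such that its image in $W_{m}\Omega_{A/\Lambda}$ lies in $P_{Cm,m}$ for all $m\geqslant1$.

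We denote by $\Wd\Omega_{A/\Lambda}$ the set of overconvergent elements, and we put $\Wd\Omega_{A}\coloneqq\Wd\Omega_{A/\Lambda}\cap W\Omega_{A}$ and $\Wd(A)\coloneqq\Wd\Omega^{0}_{A}$.
\end{deff}

A morphism of $S$-algebras multiplies degrees by at most a constant. So the definition is functorial, and independent of the generators. It does depend on $S$, even for $\Wd\Omega_{A}$.

\begin{prop}\label{operators}
The set $\Wd\Omega_{A/\Lambda}$ is a $\Lambda$-dga for the morphism:
\begin{equation*}
\sigma\colon\Lambda\to\Wd\Omega^{0}_{A/\Lambda}\text{,}\qquad\sigma(\lambda)=\sum_{\nu\in\N^{r}}s(\partial^{\nu}\lambda)(-\tau)^{[\nu]}\text{.}
\end{equation*}

It is stable under the commuting derivations $\GM_{i}\coloneqq-\partial/\partial\tau_{i}$. It is also stable under the endomorphism $\varphi$ which is $p^{q}F$ on $W\Omega^{q}_{A}$, which respects divided powers, and which sends $\tau_{i}$ to $[t_{i}]^{p}-([t_{i}]-\tau_{i})^{p}$. These operators commute with $d$, and:
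\begin{equation*}
\GM_{i}\sigma=\sigma\partial_{i}\text{,}\qquad\varphi\sigma=\sigma\varphi\text{,}\qquad\GM_{i}\varphi=p\,\sigma(t_{i})^{p-1}\varphi\GM_{i}\text{.}
\end{equation*}
\end{prop}

\begin{proof}
We have $V^{i}[f]\,V^{j}[g]=V^{i+j}[f^{p^{j}}g^{p^{i}}]$, so the product of two symbols is a multiple of a symbol, and sizes add up. The operators $d$ and $\GM_{i}$ do not increase sizes. The formulae $FV^{j}[f]=V^{j}[f^{p}]$, $FdV=d$ and $Fd[f]=[f^{p-1}]d[f]$ show that $\varphi$ multiplies sizes by at most $p$, because $\varphi(\tau_{i})$ is $\tau_{i}$ times a form of degree $p-1$ in $[t_{i}]$ and $\tau_{i}$. This proves the stability assertions.

The Witt coordinates of $s(\lambda)$ lie in $S$, and $\partial^{\nu}\lambda\in p^{m}\Lambda$ when $|\nu|\geqslant p(m+r)$. So $\sigma(\lambda)$ is overconvergent. The Leibniz rule shows that $\sigma$ is a ring morphism, and $ds(\lambda)=\sum_{i}s(\partial_{i}\lambda)d[t_{i}]$ gives $d\sigma=0$.

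The morphisms $\varphi\sigma$ and $\sigma\varphi$ agree on the $t_{i}$. In $W_{m}\Omega^{0}_{A/\Lambda}$ they agree modulo an ideal with divided powers, so they agree on $p^{m}$-th powers. These elements generate the ring $\Lambda/p^{m}$, so $\varphi\sigma=\sigma\varphi$. The other identities follow from the definitions and the chain rule.
\end{proof}

We denote by $\Wd\Omega_{X/\Lambda}$ the subsheaf of $W\Omega_{X/\Lambda}$ made of the sections which are locally overconvergent, and we define $\Wd\Omega_{X}$ in the same way.

In degree zero, we shall use the Gauss norms of \cite{DLZ2}, written additively. For $c>0$ and $w=\sum_{j,\nu}V^{j}[w_{j,\nu}]\tau^{[\nu]}$, put:
\begin{equation*}
\|w\|_{c}\coloneqq\sup_{j,\nu}\bigl(p^{-j}\deg w_{j,\nu}+|\nu|-cj\bigr)\text{.}
\end{equation*}

\begin{lemm}\label{gauss}
We have $\|w\pm w'\|_{c}\leqslant\max\{\|w\|_{c},\|w'\|_{c}\}$, $\|ww'\|_{c}\leqslant\|w\|_{c}+\|w'\|_{c}$ and $\|p\|_{c}\leqslant-c$. An element $w$ is overconvergent if and only if $\|w\|_{c}<+\infty$ for some $c$. The ring $\Wd\Omega^{0}_{A/\Lambda}$ is weakly complete through $\sigma$, and $\Wd(A)$ is weakly complete through $s$.
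\end{lemm}

\begin{proof}
The $j$-th coordinate of a sum or a difference of Witt vectors is a polynomial in the coordinates of index $i\leqslant j$. It is homogeneous of weight $p^{j}$ when the $i$-th coordinates are given the weight $p^{i}$. This proves the first inequality and the characterisation of overconvergence. The other inequalities follow from the formula for $V^{i}[f]\,V^{j}[g]$, and from $p=V[1]$.

Since $\|w\|_{c}$ is nonincreasing in $c$, finitely many overconvergent elements have norms bounded independently of $c$, once $c$ is large. The norms of the elements of $\sigma(\Lambda)$ are at most $pr$ for $c\geqslant p$, and those of $s(\Lambda)$ are at most $0$. So the terms $p^{j}P_{j}$ of a series in $\Lambda[y]^{\dagger}$ are sent to elements of norm at most $C(j+1)-cj$, which is bounded for $c\geqslant C$.
\end{proof}

Notice that if $w\in\Wd(A)$ lies in the image of $V$, then $\|w\|_{c}$ tends to $-\infty$ when $c$ grows.

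\section{Weak completions and the Lazard morphism}

A \textbf{chart} is an affine open $U=\operatorname{Spec}A$ of $X$ with an \'etale morphism $S[z]\to A$, where $z$ is a tuple of variables. Charts form a basis of the topology, stable under finite intersections. In this section and in the next two, we work on a fixed chart. We write:
\begin{equation*}
x=(x_{1},\ldots,x_{n})\coloneqq(t,z)\text{.}
\end{equation*}

We choose an \'etale $\Lambda[z]$-algebra $B$ lifting $A$ \cite[04D1]{St}, and a finite tuple $y$ of generators of $B$ over $\Lambda$ which contains $z$. These generators define a degree on $B$ and on $A$. The derivations $\partial_{j}$ act on $B$, and raise degrees by at most a constant. We have a Lazard morphism $s\colon\widehat{B}\to W(A)$.

Let $D\coloneqq\bigoplus_{\nu}B\tau^{[\nu]}$, with $\deg(\sum b_{\nu}\tau^{[\nu]})\coloneqq\max(\deg b_{\nu}+|\nu|)$, and with the $\partial_{j}$ acting on the coefficients. Every statement about $D$ and $W\Omega_{A/\Lambda}$ in this section and the next has an \textbf{absolute version}, about $B$ and $W\Omega_{A}$. It is obtained, along with its proof, by omitting $\tau$.

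\begin{lemm}\label{division}
There is $C_{0}$ such that $\deg b\leqslant\deg(pb)+C_{0}$ for all $b\in D$.
\end{lemm}

\begin{proof}
We may assume that $b\in B$. Let $B_{\rho}$ be the set of elements of degree at most $\rho$. The graded ring $\bigoplus_{\rho\in\N}B_{\rho}$ is Noetherian. So its ideal $\bigoplus_{\rho}(B_{\rho}\cap pB)$ has finitely many homogeneous generators $pg_{i}$. As $B$ has no $p$-torsion, one can take for $C_{0}$ a bound on the $\deg g_{i}$.
\end{proof}

From now on, $c$ denotes a sufficiently large even integer. For $b\in\widehat{D}$, put:
\begin{equation*}
|b|_{c}\coloneqq\inf\Bigl\{\sup_{j}(\deg b_{j}-cj)\Bigm|b=\sum_{j\in\N}p^{j}b_{j},\ b_{j}\in D\Bigr\}\text{.}
\end{equation*}
This is nonincreasing in $c$. We have $|b+b'|_{c}\leqslant\max\{|b|_{c},|b'|_{c}\}$ and $|bb'|_{c}\leqslant|b|_{c}+|b'|_{c}$.

Let $\Dd$ be the ring of those $b$ with $|b|_{c}<+\infty$ for some $c$. It is weakly complete, as in lemma \ref{gauss}. Its absolute version $\Bd$ is the weak completion of $B$. This ring is Noetherian \cite{Fu}, it equals $B\otimes_{\Lambda[y]}\Lambda[y]^{\dagger}$, and $\Bd\to\widehat{B}$ is faithfully flat.

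\begin{lemm}\label{norm}
There is $C$ such that the following holds for all large $c$.
\begin{enumerate}
\item We have $|pb|_{c}=|b|_{c}-c$ for all $b\in\widehat{D}$.
\item The balls $\{|b|_{c}\leqslant\rho\}$ are $p$-adically closed.
\item We have $|\partial^{\nu}b|_{c}\leqslant|b|_{c}+C-|\nu|$ for all $b\in\widehat{D}$ and $\nu\in\N^{n}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Clearly $|pb|_{c}\leqslant|b|_{c}-c$. Conversely, if $pb=\sum p^{j}b_{j}$, then $b_{0}=pb'$ with $\deg b'\leqslant\deg b_{0}+C_{0}$, and $b=b'+\sum p^{j}b_{j+1}$. This proves (1) for $c\geqslant C_{0}$.

By (1), an element of $p^{i}\widehat{D}$ of norm at most $\rho$ has an expansion starting at $j=i$ with $\deg b_{j}-cj\leqslant\rho$. So the expansions of the terms of a convergent series can be added, which gives (2).

For (3), we may assume that $b\in D$. Put $j\coloneqq\sum_{i}\lfloor\nu_{i}/p\rfloor$, so that $|\nu|\leqslant p(j+n)$. The element $\partial^{\nu}b$ lies in $p^{j}D$, and its degree is at most $\deg b+C_{1}|\nu|$ for some constant $C_{1}$. Lemma \ref{division} gives:
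\begin{equation*}
|\partial^{\nu}b|_{c}+|\nu|\leqslant\deg b+(C_{1}+1)p(j+n)+(C_{0}-c)j\text{.}
\end{equation*}
It is enough to take $c\geqslant C_{0}+(C_{1}+1)p$.
\end{proof}

We extend $|\cdot|_{c}$ to $\widehat{D}_{\Q}$ using (1), and to vectors and matrices by taking the maximum over the entries. An element of norm at most $0$ lies in $\widehat{D}$. A set of vectors is \textbf{bounded} if, after multiplication by some power of $p$, it is contained in $\{|\cdot|_{c}\leqslant0\}$ for some $c$. The same then holds for all larger $c$.

\begin{lemm}\label{lazard}
For all large $c$, we have $\|s(b)\|_{c}\leqslant\deg b$ for every $b\in B$.
\end{lemm}

\begin{proof}
Let us first show that $s(B)\subset\Wd(A)$. This is clear on $\Lambda[z]$. Write $B=\Lambda[z][v]/(f)$, where the tuples $v$ and $f$ have the same length and the Jacobian matrix is invertible in $B$ \cite[00U9]{St}. Let $H$ be the matrix of the Teichm\"uller representatives of the entries of its inverse over $A$, and let $[v]$ be the representative of the image of $v$. On tuples $\xi$ with entries in $VW(A)$, consider the map:
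\begin{equation*}
\xi\mapsto\xi-Hf([v]+\xi)\text{.}
\end{equation*}

It is a polynomial map with coefficients in $\Wd(A)$, whose constant and linear coefficients lie in $VW(A)$. So it is $V$-adically contracting, and its fixed point is $s(v)-[v]$. Choose $C\geqslant0$ which bounds the norms of all its coefficients for large $c$. Then enlarge $c$ until the constant and linear coefficients have norms at most $-C$. The $V$-adically closed ball $\{\|\xi\|_{c}\leqslant-C\}$ is now stable, so it contains the fixed point.

Each $s(y_{i})$ is therefore the sum of a Teichm\"uller representative of norm at most $1$ and of an overconvergent element in the image of $V$. So $\|s(y_{i})\|_{c}\leqslant1$ for large $c$, and we conclude with lemma \ref{gauss}.
\end{proof}

A \textbf{weight} is an element $a\in(\Z[1/p]\cap[0,1[)^{n}$. We denote by $u(a)$ the least $u\in\N$ such that $p^{u}a\in\Z^{n}$. For $j\geqslant u(a)$, we write $p^{j}x^{a}\coloneqq V^{j}[x^{p^{j}a}]$.

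\begin{lemm}\label{decompletion}
Fix a large $c$. There is $C$ such that every $w\in W(A)$ with $\|w\|_{c}\leqslant\rho$ can be written:
\begin{equation*}
w=\sum_{j\in\N}\sum_{u(a)\leqslant j}p^{j}x^{a}s(b_{j,a})\text{,}\qquad b_{j,a}\in B\text{,}\quad\deg b_{j,a}\leqslant\rho+C(j+1)\text{.}
\end{equation*}
\end{lemm}

\begin{proof}
As $x$ is a $p$-basis of $A$, every $f\in A$ has for each $j$ a unique expansion $f=\sum_{u(a)\leqslant j}x^{p^{j}a}f_{a}^{p^{j}}$. We claim that for a constant $C_{1}$:
\begin{equation}\label{pbasis}
\deg f_{a}\leqslant p^{-j}\deg f+C_{1}\text{.}
\end{equation}

Indeed, $f$ is a sum of terms $t^{\mu}y^{\nu}g^{p}$, where the entries of $\mu$ and $\nu$ are less than $p$ and $\deg g\leqslant p^{-1}\deg f$. There are finitely many such monomials $t^{\mu}y^{\nu}$. This gives the claim for $j=1$, with some constant $C_{2}$. Iterating gives it for all $j$, with $C_{1}=2C_{2}$.

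Now let $w^{(j)}\in V^{j}W(A)$ have norm at most $\rho_{j}$, and let $f$ be its $j$-th coordinate. By \eqref{pbasis}, the $f_{a}$ have lifts $b_{j,a}$ of degree at most $\rho_{j}+cj+C_{1}$. The element:
\begin{equation*}
w^{(j+1)}\coloneqq w^{(j)}-\sum_{u(a)\leqslant j}p^{j}x^{a}s(b_{j,a})
\end{equation*}
lies in $V^{j+1}W(A)$. We have $\|p^{j}x^{a}\|_{c}\leqslant n-cj$, so by lemma \ref{lazard} its norm is at most $\rho_{j+1}\coloneqq\rho_{j}+C_{1}+n$. The lemma follows by induction, starting from $w^{(0)}=w$.
\end{proof}

\section{Local structure of the complex}

We first describe $W\Omega_{A/\Lambda}$ with Deligne's integral forms, and then read overconvergence on this description.

Let $a$ be a weight. Put $\varepsilon_{j}\coloneqq dx_{j}/x_{j}$ if $a_{j}\neq0$, and $\varepsilon_{j}\coloneqq dx_{j}$ otherwise. Let $G_{a}$ be the exterior algebra over $\Z_{p}$ on the $\varepsilon_{j}$, with its usual basis $(\varepsilon_{I})$, and put:
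\begin{equation*}
\alpha\coloneqq\sum_{j}a_{j}\varepsilon_{j}\text{,}\qquad L_{a}\coloneqq\{\lambda\in G_{a}\mid\alpha\wedge\lambda\in G_{a}\}\text{.}
\end{equation*}
Thus $p^{u(a)}G_{a}\subset L_{a}\subset G_{a}$. When $a\neq0$, we fix an index $i=i(a)$ such that $a_{i}$ has valuation $-u(a)$. Then $L_{a}$ has the basis:
\begin{equation}\label{basis}
p^{u(a)}\varepsilon_{I}\text{,}\quad p^{u(a)}\alpha\wedge\varepsilon_{I}\qquad(i\notin I)\text{.}
\end{equation}

On $\widehat{D}$, put $\delta_{j}\coloneqq\partial_{j}+\partial/\partial\tau_{j}$ for $j\leqslant r$, and $\delta_{j}\coloneqq\partial_{j}$ for $j>r$. Put $\theta_{j}\coloneqq x_{j}\delta_{j}$ if $a_{j}\neq0$, and $\theta_{j}\coloneqq\delta_{j}$ otherwise. We regard $W\Omega_{A/\Lambda}$ as a $\widehat{D}$-algebra through $s$.

\begin{prop}\label{deligne}
Let $E_{a}\coloneqq x^{a}\,\widehat{D}\otimes_{\Z_{p}}L_{a}$. We have:
\begin{equation*}
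W_{m}\Omega_{A/\Lambda}=\bigoplus_{u(a)<m}E_{a}/p^{m-u(a)}\text{,}\qquad W\Omega_{A/\Lambda}=\prod_{a}E_{a}\text{.}
\end{equation*}
The product is that of differential forms in the $x_{j}^{1/p^{\infty}}$, and $d$ acts on $E_{a}$ as $\sum_{j}(a_{j}+\theta_{j})\,\varepsilon_{j}\wedge$.
\end{prop}

\begin{proof}
It is enough to prove the absolute version. For $A_{0}\coloneqq\Fp[x]$, with $\Z_{p}[x]$ in place of $\widehat{B}$, this is \cite[I.2.5 and I.2.12]{Il}, once the weights used there are grouped according to their classes modulo $\Z^{n}$.

It remains to see that $\widehat{B}\otimes_{\Z_{p}[x]}W_{m}\Omega^{q}_{A_{0}}\to W_{m}\Omega^{q}_{A}$ is bijective. For a smooth $\Fp$-algebra, $W_{m}\Omega^{q}$ has a functorial finite filtration by submodules over the Witt vectors, whose graded pieces are the $F^{j}_{*}(\Omega^{q}/B_{j}\Omega^{q})$ and the $F^{j}_{*}(\Omega^{q-1}/Z_{j}\Omega^{q-1})$ for $j<m$ \cite[I.3.9]{Il}. Here $B_{j}$ and $Z_{j}$ are the iterated boundaries and cycles. By Popescu's theorem \cite[07GC]{St}, the same holds for the regular ring $A$. These graded pieces commute with the flat and relatively perfect base change $A_{0}\to A$. We conclude by flatness of $B$ over $\Z_{p}[x]$.
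\end{proof}

In particular, $W\Omega_{A/\Lambda}$ is $p$-adically separated and has no $p$-torsion. For $\omega\in W\Omega_{A/\Lambda}$, we write $\omega_{a}=x^{a}\sum_{I}b_{I}\varepsilon_{I}$ for its component in $E_{a}$, and we put $|\omega_{a}|_{c}\coloneqq\max_{I}|b_{I}|_{c}$.

Let $a''$ be the weight congruent to $a+a'$ modulo $\Z^{n}$. The product of $x^{a}\varepsilon_{I}$ and $x^{a'}\varepsilon_{I'}$ is either zero or $\pm x^{\nu}x^{a''}\varepsilon_{I\cup I'}$, with $\nu\in\{0,1\}^{n}$. Therefore:
\begin{equation}\label{product}
|\omega_{a}\omega'_{a'}|_{c}\leqslant|\omega_{a}|_{c}+|\omega'_{a'}|_{c}+n\text{.}
\end{equation}

\begin{thrm}\label{structure}
An element $\omega\in W\Omega_{A/\Lambda}$ is overconvergent if and only if for some $c$:
\begin{equation*}
\sup_{a}\bigl(|\omega_{a}|_{c}-c\,u(a)\bigr)<+\infty\text{.}
\end{equation*}
In particular, $\omega$ is overconvergent as soon as $p\omega$ is.
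\end{thrm}

\begin{proof}
Let $Q_{\rho,m}\subset W_{m}\Omega_{A/\Lambda}$ be the subgroup generated by the $bx^{a}\lambda$, where $\lambda\in L_{a}$ and $b\in D$ has degree at most $\rho$. Let us show that:
\begin{equation}\label{comparefiltrations}
P_{\rho,m}\subset Q_{\rho+Cm,m}\text{,}\qquad Q_{\rho,m}\subset P_{\rho+Cm,m}\text{.}
\end{equation}

The description of the product gives $Q_{\rho,m}Q_{\rho',m}\subset Q_{\rho+\rho'+n,m}$. As $L_{a}$ is stable under $\alpha\wedge$ and $\varepsilon_{j}\wedge$, we also have $dQ_{\rho,m}\subset Q_{\rho+C,m}$. By lemma \ref{decompletion}, $V^{j}[f]$ lies in $Q_{\rho+Cm,m}$ for $\rho=p^{-j}\deg f$. A nonzero symbol involves at most $n+1$ such Witt vectors, which proves the first inclusion.

By lemma \ref{lazard}, an element $b\in D$ lies in $P_{\deg b+Cm,m}$. For the second inclusion, it is thus enough to bound the size of $x^{a}\lambda$ when $\lambda$ is in a basis of $L_{a}$. The case $a=0$ is clear, so let us use \eqref{basis}, with $u=u(a)$. Let $I'$ be the set of those $j\in I$ with $a_{j}\neq0$. Then:
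\begin{equation*}
p^{u}x^{a}\varepsilon_{I}=\pm V^{u}\bigl(x^{p^{u}a}\varepsilon_{I'}\bigr)\prod_{j\in I\smallsetminus I'}d[x_{j}]\text{.}
\end{equation*}
The form $x^{p^{u}a}\varepsilon_{I'}$ is a symbol of size at most $p^{u}\sum_{j}a_{j}$. Since $V(w_{0}\,dw_{1}\cdots dw_{q})=Vw_{0}\,dVw_{1}\cdots dVw_{q}$, the right-hand side is, up to sign, a symbol of size at most $n$. Its differential is $p^{u}x^{a}\alpha\wedge\varepsilon_{I}$. This proves \eqref{comparefiltrations}, so we can replace $P$ with $Q$ in definition \ref{definition}.

Let $b$ be a coordinate of $\omega_{a}$ in a basis of $L_{a}$. Assume that $\omega$ is overconvergent. Then for all $j\geqslant1$, $b$ is congruent modulo $p^{j}$ to some $b^{(j)}\in D$ of degree at most $C(j+u)$. By lemma \ref{division}, $p^{-j}(b^{(j+1)}-b^{(j)})$ has degree at most $C(j+1+u)+C_{0}j$. So $|b|_{c}\leqslant C(1+u)$ when $c\geqslant C+C_{0}$, which gives the bound of the statement.

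Conversely, this bound implies that $|b|_{c}\leqslant C+2cu$, by lemma \ref{norm} and because $p^{u}G_{a}\subset L_{a}$. For $u<m$, the class of $b$ modulo $p^{m-u}$ then has a representative of degree at most $C+2cm$. So $\omega$ is overconvergent. The last assertion follows from lemma \ref{norm}.
\end{proof}

\begin{prop}\label{sheaf}
On a chart $U=\operatorname{Spec}A$, we have $\Gamma(U,\Wd\Omega^{q}_{X/\Lambda})=\Wd\Omega^{q}_{A/\Lambda}$, and $H^{i}(U,\Wd\Omega^{q}_{X/\Lambda})=0$ for $i>0$.
\end{prop}

\begin{proof}
Write $\mathcal{F}(A)\coloneqq\Wd\Omega^{q}_{A/\Lambda}$. Let $f\in B$ and $g\coloneqq1-f$. We first show that the following sequence is exact:
\begin{equation}\label{mayer}
0\to\mathcal{F}(A)\to\mathcal{F}(A_{f})\oplus\mathcal{F}(A_{g})\to\mathcal{F}(A_{fg})\to0\text{.}
\end{equation}

We use the lifts $B_{f}$, $B_{g}$ and $B_{fg}$, adding $f^{-1}$, $g^{-1}$ or both to the generators. As $f^{-1}g^{-1}=f^{-1}+g^{-1}$, an element of $D_{fg}$ of degree at most $\rho$ is a sum of elements of $D_{f}$ and $D_{g}$ of degree at most $\rho$. Applying this to the expansions of the coordinates in bases of the $L_{a}$, we deduce the surjectivity from theorem \ref{structure}.

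As $W\Omega^{q}_{X/\Lambda}$ is a sheaf, it remains to see that an element which is overconvergent on $A_{f}$ and on $A_{g}$ is overconvergent. Let $b\in D/p^{j}$, with $j\leqslant m$, have representatives of degree at most $\rho\in\N$ in both localisations. The ring $A$ is reduced, so the $f$-power torsion of $D/p^{j}$ is killed by $f^{m}$, and likewise for $g$. Hence $f^{\rho+m}b$ and $g^{\rho+m}b$ have representatives of degree at most $C(\rho+m)$. Expanding $1=(f+g)^{2(\rho+m)}$, we get the same for $b$, with another constant. We conclude with \eqref{comparefiltrations}.

We now argue as in Tate's acyclicity theorem. Let us show by induction on $l$ that the augmented \v{C}ech complex of a covering of a chart by principal opens $U_{1},\ldots,U_{l}$ is exact. There is $f$ such that $\{f\neq0\}\subset U_{1}$, and such that $U_{2},\ldots,U_{l}$ cover $\{g\neq0\}$. By \eqref{mayer}, it is enough to treat the restrictions of the covering to $\{f\neq0\}$, $\{fg\neq0\}$ and $\{g\neq0\}$. In the first two cases, one member is the whole space. In the third case, the complex is, up to a shift, the cone of the map between the complexes of $U_{2},\ldots,U_{l}$ on $\{g\neq0\}$ and on $U_{1}\cap\{g\neq0\}$. Both are exact by induction. Cartan's criterion \cite[01EW]{St} ends the proof.
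\end{proof}

\section{The Poincar\'e lemma}

Let $\Omega_{\Bd}$ be the de Rham complex of $\Bd$ on the $dx_{j}$ for all $j$, and let $\Omega_{\Bd/\Lambda}$ be the one on the $dx_{j}$ for $j>r$. By theorem \ref{structure}, $s$ identifies $\Omega_{\Bd}$ with the part of weight zero of $\Wd\Omega_{A}$. By lemma \ref{norm}, the formula:
\begin{equation*}
\sigma(b)\coloneqq\sum_{\nu\in\N^{r}}\partial_{1}^{\nu_{1}}\cdots\partial_{r}^{\nu_{r}}(b)\,(-\tau)^{[\nu]}
\end{equation*}
defines a ring automorphism of $\Dd$, which raises norms by at most a constant. Its inverse is obtained by changing the sign of $\tau$. We have $\delta_{j}\sigma=\sigma\,\partial/\partial\tau_{j}$ for $j\leqslant r$, and $\delta_{j}\sigma=\sigma\partial_{j}$ for $j>r$. So $\sigma$ induces a morphism of $\Lambda$-dgas:
\begin{equation*}
\sigma\colon\Omega_{\Bd/\Lambda}\to\Wd\Omega_{A/\Lambda}\text{.}
\end{equation*}

Let $M$ be a direct summand of $(\Bd_{\Q})^{N}$. An integrable connection on $M$ is given by commuting operators $\nabla_{j}$. Here $j>r$ for a \textbf{relative} connection, and $j$ is arbitrary for an \textbf{absolute} one.

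\begin{deff}
The connection is \textbf{bounded} if the set $\{\nabla_{j}^{\mu}v\mid\mu\in\N\}$ is bounded for every $v\in M$ and every $j$.
\end{deff}

\begin{prop}\label{poincare}
The morphisms $\sigma\colon\Omega_{\Bd/\Lambda}\to\Wd\Omega_{A/\Lambda}$ and $s\colon\Omega_{\Bd}\to\Wd\Omega_{A}$ are homotopy equivalences of complexes of $\Z_{p}$-modules. The same is true for:
\begin{equation*}
M\otimes\Omega_{\Bd/\Lambda}\to M\otimes_{\sigma}\Wd\Omega_{A/\Lambda}\qquad\text{and}\qquad M\otimes\Omega_{\Bd}\to M\otimes_{s}\Wd\Omega_{A}\text{,}
\end{equation*}
when $M$ has a bounded integrable connection, which is relative for the first map and absolute for the second.
\end{prop}

\begin{proof}
We treat the relative case with coefficients. The target is the direct sum of its part of weight zero and of the part made of the other weights.

The automorphism $\sigma$ identifies the part of weight zero with the complex of forms with coefficients in $M\otimes_{\Bd}\Dd$, for the operators $\partial/\partial\tau_{j}$ when $j\leqslant r$ and $\nabla_{j}$ when $j>r$. The integration $\tau_{j}^{[\mu]}dx_{j}\mapsto\tau_{j}^{[\mu+1]}$ is $\Bd$-linear and raises norms by at most one. It contracts this complex onto the subcomplex in which $\tau_{j}$ and $dx_{j}$ do not occur. Doing so for all $j\leqslant r$ leaves $M\otimes\Omega_{\Bd/\Lambda}$.

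Now let $a\neq0$ and $i=i(a)$. We still denote by $\delta_{j}$ and $\theta_{j}$ the operators induced by the connection on $M\otimes_{\sigma}\Dd\subset(\Dd_{\Q})^{N}$. Let $v_{1},\ldots,v_{N}$ generate $M$. For $\mu\geqslant1$, the vector $\delta_{j}^{\mu}\sigma(v_{l})$ is zero if $j\leqslant r$, and is $\sigma(\nabla_{j}^{\mu}v_{l})$ otherwise. So these vectors form a bounded set. By the Leibniz rule and lemma \ref{norm}, there are constants $C$ and $e\in\N$ such that, for all $b_{l}\in\Dd$, all $j$ and $\mu$, and all large $c$:
\begin{equation}\label{uniform}
w\coloneqq p^{e}\delta_{j}^{\mu}\Bigl(\sum_{l}b_{l}\sigma(v_{l})\Bigr)\in\widehat{D}^{N}\text{,}\qquad|w|_{c}\leqslant\max_{l}|b_{l}|_{c}+C\text{.}
\end{equation}

Consider the operator:
\begin{equation*}
R_{a}\coloneqq\sum_{\mu\in\N}\frac{(-1)^{\mu}\,x_{i}^{\mu}\delta_{i}^{\mu}}{a_{i}(a_{i}+1)\cdots(a_{i}+\mu)}\text{.}
\end{equation*}
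The scalar in the $\mu$-th term has valuation $(\mu+1)u(a)$, so the series converges by \eqref{uniform}. We have $x_{i}^{\mu}\delta_{i}^{\mu}=\theta_{i}(\theta_{i}-1)\cdots(\theta_{i}-\mu+1)$, hence:
\begin{equation*}
(a_{i}+\theta_{i})\,x_{i}^{\mu}\delta_{i}^{\mu}=(a_{i}+\mu)\,x_{i}^{\mu}\delta_{i}^{\mu}+x_{i}^{\mu+1}\delta_{i}^{\mu+1}\text{.}
\end{equation*}
The sum telescopes, and $R_{a}$ is the inverse of $a_{i}+\theta_{i}$.

Let $\iota$ be the interior product dual to $\varepsilon_{i}$. In weight $a$ we have $\nabla\iota+\iota\nabla=a_{i}+\theta_{i}$. This operator commutes with $\iota$, and with $\nabla$ by integrability. So $h_{a}\coloneqq R_{a}\iota$ is a contracting homotopy in weight $a$.

Let $\omega_{1},\ldots,\omega_{N}\in E_{a}$ be overconvergent. By \eqref{uniform}, the vector $p^{e}h_{a}(\sum_{l}v_{l}\otimes\omega_{l})$ has coordinates in $p^{u(a)}\widehat{D}$ in the basis $(\varepsilon_{I})$, so it lies in $E_{a}^{N}$. Its norm is at most $\max_{l}|\omega_{l}|_{c}+C$. Neither $e$ nor $C$ depends on $a$. By theorem \ref{structure}, the $h_{a}$ thus assemble into a contracting homotopy of the whole part of nonzero weight.

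Without coefficients, one can take $e=0$ and there is no need to invert $p$. The absolute case is proved in the same way, with $s$ in place of $\sigma$, and there is nothing to do in weight zero.
\end{proof}

\section{Comparison with rigid cohomology}

Except in theorem \ref{crystalline}, we are now in the geometric case or in the Laurent case. We first recall what we need about rigid cohomology. References are \cite{Be}, \cite[chapters 6--8]{LS} and \cite{CT} in the geometric case, and \cite{LP1} and \cite[\S1]{LP3} in the Laurent case. We use adic spaces, as in \cite[\S1]{LP1}.

A \textbf{frame} $\mathfrak{F}$ for an open $U\subset X$ consists of an open immersion of $U$ into a proper $S$-scheme $Y$, and of a closed immersion of $Y$ into a $p$-adic formal $\Lambda$-scheme of finite type which is smooth around $U$. The tube $]U[$ is the set of points of the generic fibre whose maximal generisation specialises into $U$. We endow it with the restriction of the structure sheaf, so that its functions are the overconvergent ones.

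An \textbf{overconvergent isocrystal} $E$ on $X/\Lambda$ has a realisation on each tube. It is a coherent module with an integrable connection relative to $\Lambda$, compatible with pullback along morphisms of frames. We denote by $\RG(\mathfrak{F},E)$ its de Rham cohomology. We shall use the two following facts.
\begin{itemize}
\item[(R1)] A morphism between two frames for $U$, which is the identity on $U$, induces a quasi-isomorphism on $\RG(\mathfrak{F},E)$.
\item[(R2)] Let $(U_{i})$ be a finite open covering of $X$, with frames $\mathfrak{F}_{i}$. For a nonempty set of indices $I$, let $\mathfrak{F}_{I}$ be the product frame for $U_{I}\coloneqq\bigcap_{i\in I}U_{i}$. Then the \v{C}ech complex of the $\RG(\mathfrak{F}_{I},E)$ computes $\RG_{\rig}(X/\Lambda,E)$.
\end{itemize}

In the geometric case, $\RG_{\rig}(X/\Lambda,E)$ is the complex of derived global sections of the relative rigid cohomology of $X$ over $\operatorname{Spf}\Lambda$. In the Laurent case, its cohomology is $H^{*}_{\rig}(X/\mathcal{E}^{\dagger},E)$, where $\mathcal{E}^{\dagger}=\Lambda[t^{-1}]^{\dagger}_{\Q}$.

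For an \textbf{absolute} overconvergent isocrystal, the connections are relative to $W(k)$ instead. These form the category $\operatorname{Isoc}^{\dagger}(X/K)$ of \cite{LP3} in the Laurent case. In the geometric case, they are the isocrystals on $X$ over $W(k)$ which are overconvergent along the boundary of a compactification over $S$. Their cohomology carries a Gauss--Manin connection.

All our isocrystals are assumed to be locally free. This is automatic for absolute isocrystals, and for all isocrystals in the Laurent case. Indeed, after the faithfully flat extension $\Bd_{\Q}\to\widehat{B}_{\Q}$, one gets a coherent module with a connection on a smooth affinoid over a field of characteristic zero.

\begin{deff}
Let $U=\operatorname{Spec}A$ be an affine open of $X$. A \textbf{thickening} over $U$ consists of a weakly complete $\Lambda$-algebra $T$, of an ideal $J$ containing $p$ such that $f^{p}\in pT$ for all $f\in J$, and of a morphism of $S$-algebras $A\to T/J$.
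\end{deff}

On a chart, $\Bd$, $\Wd(A)$ and $\Wd\Omega^{0}_{A/\Lambda}$ are thickenings with $T/J=A$. For the last two, the divided powers show that $f^{p}$ is divisible by $p$ in $W(A)$ or in $W\Omega^{0}_{A/\Lambda}$, and the quotient is overconvergent by theorem \ref{structure}.

A \textbf{presentation} is a surjection $P=\Lambda[y]\to A$. It defines a frame $\mathfrak{F}_{P}$, whose formal scheme is a product of projective lines. Let $(p,f_{1},\ldots,f_{l})$ be its kernel. For $\lambda>1$ in $p^{\Q}$, consider the affinoids:
\begin{equation*}
V_{\lambda}\coloneqq\{|y_{i}|\leqslant\lambda,\ |f_{j}^{p}/p|\leqslant\lambda\}\text{,}\qquad Z_{P}\coloneqq\bigcap_{\lambda>1}V_{\lambda}\text{.}
\end{equation*}
A point lies in $Z_{P}$ when its maximal generisation satisfies $|y_{i}|\leqslant1$ and $|f|\leqslant|p|^{1/p}$ for all $f$ in the kernel. So $Z_{P}$ is contained in $]U[$, and does not depend on the $f_{j}$. Cohomology on $Z_{P}$ is the colimit of the cohomologies on the $V_{\lambda}$, and a vector bundle on $Z_{P}$ extends to some $V_{\lambda}$. Hence $E$ is acyclic on $Z_{P}$, and $E(Z_{P})$ is a finite projective module over:
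\begin{equation*}
\mathcal{O}(Z_{P})=\Lambda[y,y']^{\dagger}_{\Q}/(py'_{j}-f_{j}^{p})\text{.}
\end{equation*}

\begin{lemm}\label{evaluation}
An overconvergent isocrystal $E$ defines for every thickening $T$ a finite projective $T_{\Q}$-module $E(T)$, compatibly with base change along morphisms of thickenings and with shrinking $U$.

If $T$ is the degree zero part of a $p$-adically separated $\Lambda$-dga $T^{\bullet}$, then $E(T)$ has a functorial integrable connection with values in $E(T)\otimes_{T}T^{1}$. When $E$ is absolute, this holds even if the differential of $T^{\bullet}$ is not $\Lambda$-linear.
\end{lemm}

\begin{proof}
Choose a presentation $P$, and a morphism of $\Lambda$-algebras $\psi\colon P\to T$ lifting $A\to T/J$. As $\psi(f_{j})^{p}\in pT$, weak completeness extends $\psi$ to a morphism $\mathcal{O}(Z_{P})\to T_{\Q}$. By uniqueness of the extensions to weak completions, this morphism is compatible with adding generators $f_{j}$ or variables $y_{i}$. Put $E(T)\coloneqq E(Z_{P})\otimes_{\psi}T_{\Q}$.

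Two choices $(P_{1},\psi_{1})$ and $(P_{2},\psi_{2})$ are dominated by $(P_{1}\otimes_{\Lambda}P_{2},\psi_{1}\otimes\psi_{2})$. The two projections are morphisms of frames, so they identify the resulting modules. Triple products show that these identifications are transitive. The compatibilities follow.

The differential of $T^{\bullet}$ satisfies the chain rule on $\Lambda[y,y']^{\dagger}$, since this can be checked modulo each $p^{m}$. If it is not $\Lambda$-linear, the chain rule includes the variables $t_{i}$, whose differentials form a basis of $\Omega^{1}_{\Lambda/p^{m}}$. So $\psi$ extends to a morphism from the relative, or absolute, de Rham complex of $Z_{P}$ to $T^{\bullet}_{\Q}$. We pull the connection back along it. The result does not depend on $(P,\psi)$, because the above identifications are horizontal.
\end{proof}

Let us come back to a chart, with its lift $B$ and the presentation $P_{B}=\Lambda[y]\to B\to A$. Completing the closure of $\operatorname{Spec}B$ in a product of projective lines gives a frame $\mathfrak{F}_{B}$, with a morphism $\mathfrak{F}_{B}\to\mathfrak{F}_{P_{B}}$. Its tube is the intersection of the affinoids $\{|y_{i}|\leqslant\lambda\}$ of the analytification of $\operatorname{Spec}B_{\Q}$. It lies in $Z_{P_{B}}$, and its ring of functions is $\Bd_{\Q}$. So, putting $M\coloneqq E(\Bd)$:
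\begin{equation}\label{monsky}
\RG(\mathfrak{F}_{B},E)=M\otimes\Omega_{\Bd/\Lambda}\text{.}
\end{equation}

\begin{lemm}\label{isbounded}
The relative connection of $M$ is bounded.
\end{lemm}

\begin{proof}
Fix $j>r$. Let $T$ be defined like $\Dd$, but with a single divided power variable $\xi$. It is a thickening, and $\partial/\partial\xi$ makes it the degree zero part of a $\Lambda$-dga. There are two morphisms of thickenings $\Bd\to T$: the inclusion and, by lemma \ref{norm}, the map $b\mapsto\sum_{\mu}\partial_{j}^{\mu}(b)\xi^{[\mu]}$.

Lemma \ref{evaluation} thus gives a map $\epsilon\colon M\to E(T)=M\otimes_{\Bd}T$, where the arrow comes from the second morphism and the equality from the first. It is the identity at $\xi=0$, and $\partial/\partial\xi\circ\epsilon=\epsilon\circ\nabla_{j}$. Therefore $\epsilon(v)=\sum_{\mu}\nabla_{j}^{\mu}(v)\xi^{[\mu]}$. The coefficients of an element of $T_{\Q}^{N}$ form a bounded set.
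\end{proof}

By lemma \ref{evaluation} and proposition \ref{sheaf}, the complexes $E(T)\otimes_{T}\Wd\Omega_{A/\Lambda}$, with $T=\Wd\Omega^{0}_{A/\Lambda}$, are the sections on charts of a complex of sheaves. We denote it by $E\otimes\Wd\Omega_{X/\Lambda}$. On a chart, each of its terms is a direct summand of a finite sum of copies of some $\Wd\Omega^{q}_{X/\Lambda}\otimes\Q$, so it is acyclic there.

A Frobenius structure on $E$ gives an endomorphism $\varphi$ of this complex. To see this, apply lemma \ref{evaluation} to the morphism $\varphi\colon T\to T$, the structure maps of the target being twisted by Frobenius. When $E$ is absolute, the $\GM_{i}$ also act on the complex. For this, apply the lemma to the dga obtained by adjoining exterior variables $dt_{i}$ to $\Wd\Omega_{A/\Lambda}$, with the differential $d+\sum_{i}dt_{i}\wedge\GM_{i}$.

\begin{thrm}\label{main}
For every locally free overconvergent isocrystal $E$ on $X/\Lambda$, there is an isomorphism, functorial in $X$ and $E$:
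\begin{equation*}
\RG_{\rig}(X/\Lambda,E)\cong\RG\bigl(X,E\otimes\Wd\Omega_{X/\Lambda}\bigr)\text{.}
\end{equation*}
It is $\Lambda_{\Q}$-linear, and $\mathcal{E}^{\dagger}$-linear in the Laurent case. It commutes with Frobenius when $E$ has a Frobenius structure. When $E$ is absolute, it carries the Gauss--Manin connection to the operators $\GM_{i}$.
\end{thrm}

\begin{proof}
Let $U=\operatorname{Spec}A$ be a chart, and let $T\coloneqq\Wd\Omega^{0}_{A/\Lambda}$. Every pair $(P,\psi)$ as in the proof of lemma \ref{evaluation} gives a morphism:
\begin{equation}\label{zigzag}
\RG(\mathfrak{F}_{P},E)\to\RG(Z_{P},E\otimes\Omega)\xleftarrow{\ \sim\ }\Gamma(Z_{P},E\otimes\Omega)\xrightarrow{\ \psi\ }E(T)\otimes_{T}\Wd\Omega_{A/\Lambda}
\end{equation}
in the derived category. With Godement resolutions, this diagram is functorial under adding variables to $P$ and shrinking $U$.

We claim that \eqref{zigzag} is an isomorphism. Two pairs are dominated by their tensor product, so by (R1) it is enough to check this for one pair. Take $P=P_{B}$, and let $\psi$ be the composite of $P_{B}\to\Bd$ and $\sigma$. Then \eqref{zigzag} factors through \eqref{monsky} as:
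\begin{equation*}
\RG(\mathfrak{F}_{P_{B}},E)\to M\otimes\Omega_{\Bd/\Lambda}\to M\otimes_{\sigma}\Wd\Omega_{A/\Lambda}\text{.}
\end{equation*}
The first arrow is a quasi-isomorphism by (R1). So is the second one, by lemma \ref{isbounded} and proposition \ref{poincare}.

Now choose a finite covering of $X$ by charts $U_{i}$, with presentations $P_{i}$. As $X$ is separated, $P_{I}\coloneqq\bigotimes_{i\in I}P_{i}$ is a presentation of $U_{I}$, and its frame is the product frame. Let $\psi_{I}$ send each variable to the Teichm\"uller representative of its image. The diagrams \eqref{zigzag} are then functorial in $I$, and we pass to the \v{C}ech complexes. On the left we get rigid cohomology, by (R2). On the right we get the hypercohomology of $E\otimes\Wd\Omega_{X/\Lambda}$, by acyclicity on charts.

The isomorphism does not change when we add charts to the covering or variables to the presentations, so it is canonical. Given a morphism $X'\to X$, we can choose each chart of $X'$ over a chart of $X$, with a presentation containing the variables of the latter. This gives the functoriality.

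In the Laurent case, $t$ is a unit in every thickening $T$, because a power of each element of $1+J$ lies in $1+pT$. So $T$ is an algebra over $\Lambda[t^{-1}]^{\dagger}$ in a unique way. The same holds for $\Lambda[y,y']^{\dagger}/(py'_{j}-f_{j}^{p})$, so \eqref{zigzag} is $\mathcal{E}^{\dagger}$-linear.

On the left, Frobenius is induced by the $\varphi$-semilinear endomorphisms of the $P_{I}$ which raise the variables to the $p$-th power. The Gauss--Manin connection is induced by the derivations $\partial/\partial t_{i}$ of the $P_{I}$ which kill the variables. We have $\varphi[f]=[f]^{p}$ and $\GM_{i}[f]=0$ for $f\in A$. By proposition \ref{operators}, the $\psi_{I}$ thus intertwine these operators with $\varphi$ and the $\GM_{i}$.
\end{proof}

The integral complex has the expected reductions. Here $\Lambda$ can be any ring as in the notations.

\begin{thrm}\label{crystalline}
For all $m\geqslant1$, we have:
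\begin{equation*}
\RG\bigl(X,\Wd\Omega_{X/\Lambda}/p^{m}\bigr)\cong\RG_{\mathrm{cris}}\bigl(X/(\Lambda/p^{m})\bigr)\text{.}
\end{equation*}
\end{thrm}

\begin{proof}
On a chart, the homotopies of proposition \ref{poincare} are $\Z_{p}$-linear and respect the weights. By proposition \ref{deligne}, both arrows below are therefore quasi-isomorphisms:
\begin{equation}\label{truncated}
\Omega_{B/\Lambda}/p^{m}\xrightarrow{\ \sigma\ }\Wd\Omega_{A/\Lambda}/p^{m}\to W_{m}\Omega_{A/\Lambda}\text{.}
\end{equation}

The differential of $W_{m}\Omega_{A/\Lambda}$ is compatible with divided powers, because $W\Omega_{A/\Lambda}$ has no $p$-torsion. So a pair $(P,\psi)$ induces a morphism from the de Rham complex of the divided power envelope of $P/p^{m}\to A$ to $W_{m}\Omega_{A/\Lambda}$. The source computes crystalline cohomology, functorially in the embedding \cite[theorem 7.1]{BO}. We can now repeat the proof of theorem \ref{main} with these envelopes in place of the tubes. For the pair given by $\sigma$, the morphism is the restriction to the smooth lift $B/p^{m}$ followed by \eqref{truncated}.
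\end{proof}

\section{Isocrystals as de Rham--Witt connections}

In this last section, we are again in the geometric case or in the Laurent case, and all isocrystals and connections are absolute.

\begin{deff}
A \textbf{de Rham--Witt connection} on $X$ is a sheaf $\mathcal{M}$ of modules over $\Wd\Omega^{0}_{X}\otimes\Q$, locally a direct summand of a finite free one, with an integrable connection $\mathcal{M}\to\mathcal{M}\otimes\Wd\Omega^{1}_{X}$. A \textbf{Frobenius structure} on it is a horizontal isomorphism $\varphi^{*}\mathcal{M}\to\mathcal{M}$.
\end{deff}

Lemma \ref{evaluation}, applied to the dgas $\Wd\Omega_{A}$, attaches to an isocrystal $E$ a de Rham--Witt connection $E^{W}$, compatibly with Frobenius pullback. On a chart, its module of sections is $E(\Bd)\otimes_{s}\Wd(A)$. Notice that $\varphi$ preserves $\Bd$, since $s\varphi=Fs$ and $s(\Bd)$ is the part of weight zero of $\Wd(A)$.

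We need one more fact, for which we refer to \cite[\S\S2.2--2.5]{Be}, \cite[\S1]{LP3} and \cite[\S3.1]{Li2}.
\begin{itemize}
\item[(R3)] Isocrystals and their morphisms glue for the Zariski topology. On a chart, $E\mapsto E(\Bd)$ is a fully faithful functor to finite projective $\Bd_{\Q}$-modules with an integrable connection. Its essential image consists of the modules such that, for every $\eta<1$, the Taylor series $\sum_{\nu}\nabla^{\nu}(v)\xi^{\nu}/\nu!$ of each element $v$ converges for $|\xi_{j}|\leqslant\eta$ over some affinoid $\{|y_{i}|\leqslant\lambda\}$ with $\lambda>1$.
\end{itemize}

Let us call a connection on a direct summand $M\subset(\Bd_{\Q})^{N}$ \textbf{small} if it is the restriction of $d+\Gamma$, for a matrix $\Gamma$ with entries in $p\,\Omega^{1}_{\Bd}$.

\begin{lemm}\label{dwork}
A small integrable connection is bounded. If there is moreover a horizontal isomorphism $\varphi^{*}M\to M$, then $M$ comes from an overconvergent isocrystal.
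\end{lemm}

\begin{proof}
Write $\nabla_{j}=\partial_{j}+\Gamma_{j}$, and expand $\nabla^{\nu}$ as a sum of words. By lemma \ref{norm}, each maximal block of derivations raises norms by at most $C$. For large $c$, each $\Gamma_{j}$ lowers them by at least $C$. So the set of all $\nabla^{\nu}v$ is bounded, and the Taylor series converge for some radius $\eta>0$.

The rest is Dwork's trick. The Taylor isomorphism of $\varphi^{*}M$ is obtained from that of $M$ by applying $\varphi$ to the coefficients and substituting $(x_{j}+\xi_{j})^{p}-x_{j}^{p}$ for $\xi_{j}$. After decreasing $\lambda$, it thus converges for every radius $\eta'<\min\{\eta^{1/p},\eta/|p|\}$. The same then holds for $M\cong\varphi^{*}M$. By iteration we reach all radii less than $1$, and (R3) applies.
\end{proof}

The next proposition does not involve any Frobenius structure.

\begin{prop}\label{descent}
On a chart, let $\mathcal{M}$ be a finite projective $\Wd(A)_{\Q}$-module with an integrable connection. For all large $m$, there is a horizontal isomorphism $\varphi^{m*}\mathcal{M}\cong M\otimes_{s}\Wd(A)$, where $M$ is a finite projective $\Bd_{\Q}$-module with an integrable connection. Moreover, the connections of $M$, $\operatorname{Hom}(\varphi^{*}M,M)$ and $\operatorname{Hom}(M,\varphi^{*}M)$ are small.
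\end{prop}

\begin{proof}
Let $\pi\colon\Wd\Omega_{A}\to\Omega_{\Bd}$ be the projection on the weight zero. It is $\Omega_{\Bd}$-linear and commutes with $d$. In this proof, congruences modulo powers of $p$ are taken in $\Wd\Omega_{A}$.

We first descend the module. Write $\mathcal{M}$ as the image of an idempotent $N\times N$ matrix $e$, and its connection as the restriction of $d+\Gamma$. Choose $l$ such that $p^{l}e$ and $p^{l}\Gamma$ are integral. Replace $\mathcal{M}$ by $\varphi^{m*}\mathcal{M}$; that is, replace $e$ by $F^{m}e$ and $\Gamma$ by $p^{m}F^{m}\Gamma$. Now $p^{l}e$ is still integral, while $\Gamma$ and $de$ are divisible by $p^{m-l}$.

For $u=u(a)$, the element $F^{m}(p^{u}x^{a}b)=p^{u}x^{p^{m}a}\varphi^{m}(b)$ has weight zero if $u\leqslant m$, and is divisible by $p^{m}$ otherwise. So $e_{0}\coloneqq\pi(e)$ is congruent to $e$ modulo $p^{m-l}$, and $\beta\coloneqq e_{0}^{2}-e_{0}$ is divisible by $p^{m-2l}$. By weak completeness, the series:
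\begin{equation*}
e_{1}\coloneqq\tfrac{1}{2}+\bigl(e_{0}-\tfrac{1}{2}\bigr)(1+4\beta)^{-1/2}=e_{0}+(2e_{0}-1)\sum_{j\geqslant1}\tfrac{1}{2}\tbinom{2j}{j}(-\beta)^{j}
\end{equation*}
defines an idempotent over $\Bd_{\Q}$, congruent to $e$ modulo $p^{m-3l}$. The matrix $v\coloneqq1+(2e-1)(e_{1}-e)$ is congruent to $1$ modulo $p^{m-4l}$. So it is invertible, and it satisfies $ev=ve_{1}$. We transport the connection through $v$.

As $l$ is fixed and $m$ is large, we are reduced to the following situation. The idempotent $e$ has entries in $\Bd_{\Q}$, the connection is $ed+\Gamma$ with $\Gamma=e\Gamma e$, and the matrices $\Gamma$, $de$ and $\kappa\coloneqq e\,de\,de$ are divisible by $p$.

Let $\mathfrak{g}^{q}$ be the set of matrices $\omega$ over $\Wd\Omega^{q}_{A}$ such that $\omega=e\omega e$. It is stable under $\pi$. We have a derivation from $\mathfrak{g}^{q}$ to $\mathfrak{g}^{q+1}$:
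\begin{equation*}
d_{e}\omega\coloneqq e(d\omega)e=d\omega-de\cdot\omega-(-1)^{q}\omega\cdot de\text{.}
\end{equation*}
It satisfies $d_{e}^{2}\omega=\kappa\omega-\omega\kappa$, and integrability reads $\kappa+d_{e}\Gamma+\Gamma^{2}=0$.

In a weight $a\neq0$, with $i=i(a)$ and $\iota$ as in proposition \ref{poincare}, we have $d_{e}\iota+\iota d_{e}=a_{i}+\Theta$, where $\Theta\omega\coloneqq\theta_{i}\omega-\theta_{i}(e)\omega-\omega\theta_{i}(e)$. The operator $\Theta$ preserves integrality of the coordinates, and raises norms by a constant independent of $a$ and of large $c$. Put:
\begin{equation*}
h\coloneqq(a_{i}+\Theta)^{-1}\iota=\sum_{\mu\in\N}a_{i}^{-\mu-1}(-\Theta)^{\mu}\iota
\end{equation*}
in weight $a$, and $h\coloneqq0$ in weight zero. The coordinates of $h\omega_{a}$ are divisible by $p^{u(a)}$, and $|h\omega_{a}|_{c}\leqslant|\omega_{a}|_{c}-c\,u(a)$ for large $c$. So $h$ sends $\mathfrak{g}^{q}$ to $\mathfrak{g}^{q-1}$. Furthermore:
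\begin{equation}\label{gaugecondition}
\pi\omega=0\ \text{ and }\ h\omega=0\implies\omega=hd_{e}\omega\text{.}
\end{equation}

We now look for a change of basis $g=e+\xi$. For $\xi\in\mathfrak{g}^{0}$, put:
\begin{equation*}
\Gamma_{\xi}\coloneqq\pi(\Gamma+\Gamma\xi)\text{,}\qquad\Psi(\xi)\coloneqq-h(\Gamma+\Gamma\xi-\xi\Gamma_{\xi})\text{.}
\end{equation*}
As $\Gamma$ is divisible by $p$, the map $\Psi$ is $p$-adically contracting. So the iterates $\Psi^{j}(0)$ converge to a matrix $\xi$ over $pW(A)$. To see that it is overconvergent, we use different norms on $f\in\mathfrak{g}^{0}$ and $\omega\in\mathfrak{g}^{1}$:
\begin{equation*}
N_{0}(f)\coloneqq\sup_{a}\Bigl(|f_{a}|_{c}+\frac{c}{2}u(a)\Bigr)\text{,}\qquad N_{1}(\omega)\coloneqq\sup_{a}\Bigl(|\omega_{a}|_{c}-\frac{c}{2}u(a)\Bigr)\text{.}
\end{equation*}

We have $N_{0}(h\omega)\leqslant N_{1}(\omega)$ and $N_{1}(\pi\omega)\leqslant N_{1}(\omega)$. If $a''$ is congruent to $a+a'$, then $u(a')\leqslant u(a)+u(a'')$. So by \eqref{product} and lemma \ref{norm}, $N_{1}(f\omega)$ and $N_{1}(\omega f)$ are at most $N_{0}(f)+N_{1}(\omega)+n$.

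By theorem \ref{structure}, $N_{1}(\Gamma/p)$ is finite for large $c$, and it is nonincreasing in $c$. So we can choose $c$ such that $N_{1}(\Gamma)\leqslant-n$. The above inequalities then show that the $p$-adically closed ball $\{N_{0}\leqslant-n\}$ is stable under $\Psi$. Hence $\xi\in p\,\mathfrak{g}^{0}$, $\Psi(\xi)=\xi$ and $\pi\xi=0$. By weak completeness, $g=e+\xi$ is an automorphism of the image of $e$.

Put $\Gamma'\coloneqq\Gamma_{\xi}$, and consider:
\begin{equation*}
\Delta\coloneqq d_{e}g+\Gamma g-g\Gamma'\in\mathfrak{g}^{1}\text{,}\qquad\kappa'\coloneqq\kappa+d_{e}\Gamma'+\Gamma'^{2}\text{.}
\end{equation*}
The definition of $\Gamma'$ gives $\pi\Delta=0$. By \eqref{gaugecondition}, $hd_{e}\xi=\xi$, so that $h\Delta=\xi-\Psi(\xi)=0$. Therefore $\Delta=hd_{e}\Delta$. A direct computation using integrability gives:
\begin{equation*}
d_{e}\Delta=-\Gamma\Delta-\Delta\Gamma'-\kappa'-\xi\kappa'\text{.}
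\end{equation*}
As $\kappa'$ has weight zero, applying $\pi$ yields $\kappa'=-\pi(\Gamma\Delta)$. So if $\Delta$ is divisible by $p^{j}$, then $\kappa'$, $d_{e}\Delta$ and $\Delta=hd_{e}\Delta$ are divisible by $p^{j+1}$. Hence $\Delta=0$ and $\kappa'=0$.

This means that $ed+\Gamma'$ is an integrable connection on $M\coloneqq e(\Bd_{\Q})^{N}$, and that $g$ is a horizontal isomorphism from $M\otimes_{s}\Wd(A)$ to our module. The connection of $M$ is the restriction of $d+\Gamma'-de$, so it is small. The module $\operatorname{Hom}(\varphi^{*}M,M)$ consists of the matrices $f=ef\varphi(e)$, with the connection:
\begin{equation*}
f\mapsto df+(\Gamma'-de)f-f\varphi(\Gamma'+de)\text{.}
\end{equation*}
It is small too, and the same goes for $\operatorname{Hom}(M,\varphi^{*}M)$.
\end{proof}

\begin{thrm}\label{equivalence}
The functor $E\mapsto E^{W}$, from absolute overconvergent isocrystals on $X$ to de Rham--Witt connections, is fully faithful. It induces an equivalence between absolute overconvergent $F$-isocrystals and de Rham--Witt connections with a Frobenius structure.
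\end{thrm}

\begin{proof}
Objects and morphisms glue on both sides, so we can work on small enough charts. There, proposition \ref{sheaf} allows us to pass to global sections.

Let $E$ and $E'$ be two isocrystals, and let $H$ be the value on $\Bd$ of their internal $\operatorname{Hom}$. Its connection is bounded, by (R3) with $\eta>|p|^{1/(p-1)}$. By proposition \ref{poincare}, $H$ and $H\otimes_{s}\Wd(A)$ have the same horizontal sections. With (R3), this proves the full faithfulness. It carries over to objects with a Frobenius structure.

Let $\mathcal{M}$ be a de Rham--Witt connection with a Frobenius structure. Then $\mathcal{M}\cong\varphi^{m*}\mathcal{M}$ for all $m$, so $\mathcal{M}\cong M\otimes_{s}\Wd(A)$ with $M$ as in proposition \ref{descent}. By lemma \ref{dwork}, the connections of $\operatorname{Hom}(\varphi^{*}M,M)$ and $\operatorname{Hom}(M,\varphi^{*}M)$ are bounded. So proposition \ref{poincare} shows that the Frobenius structure and its inverse are defined over $\Bd_{\Q}$. By lemma \ref{dwork} and (R3), $M$ then comes from an overconvergent $F$-isocrystal $E$, and $E^{W}\cong\mathcal{M}$.
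\end{proof}

\end{document}
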